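# Ergodicity and dynamical decoherence in the double-slit experiment

Claude

*Autonomous unpublished manuscript*

**We prove that a pure wave packet, escaping from an ergodic billiard through two small slits, produces the same time-integrated pattern as a completely incoherent mixture of the same energy. This holds at short wavelength for almost every focused packet. The proof treats the exact Schrödinger equation, with unlimited escape time and any ratio of slit width to wavelength. It needs no noise, no random-wave hypothesis and no exponential instability. For a family of Sinai billiards with half a flux quantum we also show that the fringes disappear: narrow slits at distance $s$ give a visibility of at most $|2J_1(ks)/ks|$. In a rectangle the same packets give strong fringes, controlled by the launching direction.**

## Introduction

Can deterministic chaos alone make a pure state behave like a mixture? Casati and Prosen [1] gave this question of *dynamical decoherence* [2] a concrete form by simulating a wave packet that leaks from a billiard through two slits. A regular billiard produced fringes that depended on the initial state, and a chaotic one produced none. They explained this by combining perturbation theory in the slit width with Berry's random-wave hypothesis.

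Later simulations brought out the role of symmetry [3] and extended the experiment to stationary scattering [4]. Microwave measurements found remnants of fringes in a stadium [5]. Jacquod [6] estimated the suppression semiclassically for openings with many channels. He also objected that the absence of fringes in one observable does not amount to decoherence. We know of no proof of the effect, and two obstacles stand in the way of one.

1. The escape is slow. Slits narrower than a wavelength hold the particle for a Heisenberg time or longer. Semiclassical propagation of an individual packet is controlled only for logarithmic times [7].
2. The slits are microscopic. Quantum ergodicity [8,9], and its versions for families of evolving states [10], concern macroscopic observables. They do not control wave functions at two prescribed points.

We avoid both obstacles by never following the packet to the slits. The probability of reaching a given part of the screen is the expectation of a bounded operator that commutes with the Hamiltonian. We show that these two properties suffice: in an ergodic billiard, every such operator takes its microcanonical value on almost every focused packet.

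## Experiment

We use units $\hbar=2m=1$. The billiard $\Omega$ is a bounded connected domain in $y>0$, bounded by finitely many smooth arcs that meet at nonzero angles. It has a flat side on $y=0$, in which two slits open onto the half-plane $y<0$. The Hamiltonian is $H=-\Delta$, with Dirichlet conditions on all remaining walls, including the rest of the line $y=0$. We write $P=\sqrt H$.

An obstacle inside $\Omega$ may carry half an Aharonov–Bohm flux quantum. The wave function then changes sign across a cut joining the obstacle to a wall, away from the slits. The rays are unaffected.

The screen is far away, and $\theta$ is the angle from the downward normal. By standard scattering theory [11], each state $\Psi$ has a time-integrated pattern $I_\Psi(\theta)$, defined by

$$
\int f I_\Psi\,d\theta=\lim_{t\to\infty}\int_{y<0}f(\theta)\,|e^{-iHt}\Psi|^2=\langle\Psi,K_f\Psi\rangle. \tag{1}
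$$

Shifting $t$ shows that $K_f$ commutes with $H$. Also $\|K_f\|\le\sup|f|$.

The initial state is a beam at its focus, with Fourier transform

$$
\hat\Psi_k(\xi)=k^{-1/2}\,\chi(|\xi|-k)\,b(\xi/|\xi|). \tag{2}
$$

The function $\chi$ is Schwartz, with Fourier transform supported in $[-r,r]$. The function $b$ is smooth and supported in an arc of length at most $\pi/2$, which may be as short as we please. Both have unit $L^2$ norm. Thus the wave number is $k$ up to a spread of order one, as in [1], and the beam has a small angular aperture.

We place the focus at a point $a$ of a closed disc $\mathcal D$, which lies farther than $r$ from the walls and the cut:

$$
\Psi_{k,a}(x)=\zeta(x)\Psi_k(x-a).
$$

The cutoff $\zeta\in C_c^\infty(\Omega)$ takes values in $[0,1]$, vanishes near the cut, and equals 1 near the closed $r$-neighbourhood of $\mathcal D$. It removes only $O(k^{-\infty})$ tails, and the norm is $1+O(1/k)$. We write $\mathbb E$ for the uniform average over $k\in[\Lambda,2\Lambda]$ and $a\in\mathcal D$.

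We compare this pure state with the uniform mixture of all states in $\Omega$, passed through the same energy filter:

$$
\varrho_k=Z_k^{-1}\,\chi(P-k)\,1_\Omega\,\bar\chi(P-k),\qquad \operatorname{Tr}\varrho_k=1 .
$$

With the slits closed, this is the microcanonical state. It depends on neither $a$ nor $b$.

**Theorem 1.** *Let the billiard flow in $\Omega$ be ergodic, and fix $\chi,b,\mathcal D,\zeta$. For every $\varepsilon>0$ there are $\Lambda_0,d_0>0$ with the following property. Let $\Lambda\ge\Lambda_0$, and let the slits have any positions and any widths in $[0,d_0]$. Then every measurable family of self-adjoint operators $K_k$ commuting with $H$, with $\|K_k\|\le1$, satisfies*

$$
\mathbb E\,\big|\langle\Psi_{k,a},K_k\Psi_{k,a}\rangle-\operatorname{Tr}\varrho_kK_k\big|\le\varepsilon. \tag{3}
$$

The absolute value is inside the average, so (3) is a statement about individual packets. By (1), it applies to the counts in any fixed number of detectors. A detector may be an arbitrary subset of the screen and may depend on $k$, so it can resolve the fringes.

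Since $d_0$ does not depend on $\Lambda$, the slits may be much narrower or much wider than a wavelength. The chaotic table of [1], with quarter-wavelength slits, is covered.

Next we evaluate the pattern for narrow slits of common width $d$, centred at $x_1,x_2$, with $s=|x_1-x_2|$. Put $\rho(t)=2J_1(t)/t$. For $|V|\le1$, the normalized pattern of signed visibility $V$ is

$$
p_V^{\,t}(\theta)=\frac2\pi\cos^2\theta\;\frac{1+V\cos(t\sin\theta)}{1+V\rho(t)},\qquad |\theta|<\frac\pi2, \tag{4}
$$

with $t=ks$. The case $V=0$ is the incoherent sum of the waves radiated by two narrow slits.

**Theorem 2.** *Let $\Omega$ be ergodic, and let every level of the closed billiard be exactly double. Fix $\varepsilon>0$ and $0<S_1<S_2$. For all large $\Lambda$, almost every pair of centres with $S_1\le\Lambda s\le S_2$, and all $d$ small enough (depending on $\Lambda$ and the centres),*

$$
\mathbb E\,\big\|I_{\Psi_{k,a}}-p^{\,ks}_{V_k}\big\|_{L^1}\le\varepsilon,
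\qquad |V_k|\le\left|\frac{2J_1(ks)}{ks}\right|,
$$

*where $V_k$ is independent of $a$ and $b$.*

The bound decays like $(ks)^{-3/2}$. It is about $0.02$ at the value $ks=18$ used in [1]. Billiards satisfying the hypotheses are plentiful.

**Proposition.** *Take a square containing a smooth convex obstacle of positive curvature. Let the obstacle be symmetric under rotation by $\pi$ about the centre of the square, and let it carry half a flux quantum. This Sinai billiard is ergodic. For a residual set of obstacle shapes, all its levels are exactly double.*

The slits need not respect the symmetry.

Ergodicity cannot be dropped from Theorem 1. The Method section ends with a rectangle in which one beam direction gives $V\approx4/5$ and another gives $V\lesssim-4/5$, for all $k$ and $a$.

## Discussion and conclusions

Theorem 1 gives dynamical decoherence a precise meaning. The state stays pure, but a given time-integrated measurement almost never distinguishes it from an incoherent filling of the billiard. This addresses the objection of [6] for the whole class of bounded conserved observables. The exceptional packets depend on the observable.

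With the slits closed, write $\Psi_{k,a}=\sum c_n\psi_n$ in an eigenbasis. The theorem says that $\sum|c_n|^2y_n$ is close to the local mean of $y_n$, for *every* bounded sequence $y_n$. Quantum ergodicity treats sequences that are nearly constant. Here $y_n$ may fluctuate wildly from level to level, as quantities measured at the slits do. Chaos is more than is needed, since the theorem also applies to ergodic polygons [12], whose entropy is zero.

In Theorem 2 the slits split each doublet into two modes with opposite fringes, each of which may have full contrast. Theorem 1 shows that the packet has no overall preference between the partners, so their fringes cancel.

These results have limits. We obtain no rate of convergence. The aperture of the beam is fixed, so the flat wave fronts simulated in [1] are not covered. Finally, the cancellation in Theorem 2 uses the degeneracy. For the table of [1] we prove that the packet gives the pattern of the mixture, but we do not prove that this pattern is free of fringes. When the levels are at most double and the slits are narrow, that remaining question concerns the single number (10) below, which no longer involves the packet's position or direction.

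## Method

Put $h=1/\Lambda$ and $F_k(a)=\langle\Psi_{k,a},K_k\Psi_{k,a}\rangle$. We first show that $F_k$ cannot oscillate rapidly in $a$. We then identify its smooth averages by ergodicity.

### Dependence on the launching point

The first step resembles the averaging lemmas of kinetic theory [13]. It rests on the small overlap of shifted annuli, an idea familiar from Fourier restriction theory [14].

**Lemma 1.** *For every $\delta>0$ there are finitely many real functions $\varphi_j\in C_c^\infty(\operatorname{int}\mathcal D)$ such that, for all large $k$, all $\|K_k\|\le1$ and all $|c|\le1$,*

$$
\|F_k-c\|_{L^2(\mathcal D)}\le\delta+\sum_j\Big|\int\varphi_j\,(F_k-c)\,da\Big| .
$$

*Proof.* Restrict (2) to the annulus $||\xi|-k|\le L$. This changes $F_k$ by a uniformly small amount when $L$ is large. Call the restricted function $w$ and its supporting sector $S$. Then $|w|\le Ck^{-1/2}$ and $|S|\le CLk$.

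Let $\Pi$ be the Fourier projection onto the annulus, and put $B=\Pi\zeta K_k\zeta\Pi$. Then

$$
\|B\|_{\rm HS}^2\le\|\zeta\Pi\|_{\rm HS}^2\le CLk .
$$

The modified $F_k$ equals $\int e^{ia\cdot\eta}g(\eta)\,d\eta$, where

$$
g(\eta)=\int\bar w(\xi)\,B(\xi,\xi-\eta)\,w(\xi-\eta)\,d\xi .
$$

By Cauchy–Schwarz,

$$
|g(\eta)|^2\le Ck^{-2}\,|S\cap(S+\eta)|\int|B(\xi,\xi-\eta)|^2d\xi. \tag{5}
$$

Rotate coordinates so that $S$ is centred on the $\xi_2$ axis. For $k\ge10L$, it lies within vertical distance $CL$ of the graph of $\gamma(\xi_1)=\sqrt{k^2-\xi_1^2}$ over $|\xi_1|\le0.8k$. There $|\gamma'|\le4/3$ and $\gamma''\le-1/k$. If $\xi$ and $\xi-\eta$ both lie in $S$, then

$$
|\gamma(\xi_1)-\gamma(\xi_1-\eta_1)-\eta_2|\le2CL .
$$

For $|\eta|\ge C'L$, this forces $|\eta_1|\ge|\eta|/4$. The expression inside the modulus is monotone in $\xi_1$, with slope at least $|\eta_1|/k$ in absolute value. Hence $|S\cap(S+\eta)|\le CL^2k/|\eta|$.

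Integrating (5) gives

$$
\int|g|^2\le CL^2,\qquad \int_{|\eta|>R}|g|^2\le CL^3/R\quad(R\ge C'L).
$$

Choose $L$ large and then $R$ large. Every $F_k-c$ is then within $\delta/2$, in $L^2(\mathcal D)$, of a fixed bounded subset of $H^1(\mathcal D)$. That subset is precompact in $L^2(\mathcal D)$. Sufficiently many members of a real orthonormal basis of test functions therefore serve as the $\varphi_j$. ∎

### Conserved observables

For $g\in C_c^\infty(\Omega\times(\mathbb R^2\setminus0))$, let

$$
\operatorname{Op}(g)=(2\pi h)^{-2}\int g(z)\,|z\rangle\langle z|\,dz,
$$

where $|z\rangle$ are coherent states, cut off near their centres. The other standard quantizations differ from this one by $O(h^{-1})$ in trace norm.

**Lemma 2.** *Let $\Omega$ be ergodic. Let $h\to0$ along a sequence on which the slits shrink to points. Let $M_h$ commute with $H$ and satisfy $\|M_h\|\le1$. Along a subsequence, there is a bounded function $m$ on $(0,\infty)$ such that, for all $g$,*

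$$
(2\pi h)^2\operatorname{Tr}M_h\operatorname{Op}(g)\to\iint g(x,\xi)\,m(|\xi|)\,dx\,d\xi .
$$

*Proof.* The functions $\langle z|M_h|z\rangle$ are bounded by 1, so a subsequence has a weak-* limit $m(z)$. We show that $m$ is invariant under the unit-speed billiard flow $G^t$.

We use Egorov's theorem for the closed billiard [8,9]. Suppose that, during $[0,t]$, the ray from $z_0$ has finitely many reflections, all transversal and away from corners, and that it ends in the interior. For $g$ supported close enough to $z_0$,

$$
e^{-itP}\operatorname{Op}(g)\,e^{itP}=\operatorname{Op}(g\circ G^{-t})+O(h^{-1}) \tag{6}
$$

in trace norm. Throughout $[0,t]$, the propagated waves are $O(h^\infty)$, with all derivatives, away from the rays issued from the support of $g$.

Suppose that the ray also avoids the limit points of the slits. Cut the waves off near those points. They then solve the wave equation of the open system up to $O(h^\infty)$, so Duhamel's formula gives (6) for the open system as well.

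Take the trace of (6) against $M_h$, which commutes with $P$. This gives $m\circ G^t=m$ almost everywhere near $z_0$. The excluded points $z_0$ form a null set, so $m$ is invariant. By ergodicity it depends only on $|\xi|$. ∎

### Proof of Theorem 1

If the theorem fails, it fails along a sequence with $\Lambda\to\infty$ on which the slits shrink to points. By Lemma 1, it is enough to show, for each real test function $\varphi$ and along a subsequence, that

$$
\frac1\Lambda\int_\Lambda^{2\Lambda}\Big|\int\varphi\,\big(F_k-\operatorname{Tr}\varrho_kK_k\big)\,da\Big|\,dk\to0. \tag{7}
$$

*Smooth averages as traces.* Choose a real $\beta\in C_c^\infty(0,\infty)$ equal to 1 on $[1/2,3]$. Put $q(\xi)=b(\xi/|\xi|)\beta(|\xi|)$, and let $\Phi$ have Fourier transform $q(h\xi)$. Then $\Phi$ is $O(h^\infty)$ outside any fixed neighbourhood of the origin, and

$$
\Psi_k=k^{-1/2}\chi(\sqrt{-\Delta}-k)\Phi+O(h^\infty).
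$$

For $p\ge0$, we may replace $\chi(p-k)$ by $\chi(p-k)+\chi(-p-k)$ at a cost $O(h^\infty)$. The latter function is a superposition of $\cos tp$ with $|t|\le r$. Finite propagation speed now gives both the stated bound on the tails and

$$
\Psi_{k,a}=k^{-1/2}\chi_k\,\zeta\,\Phi(\cdot-a)+O(h^\infty),\qquad \chi_k=\chi(P-k).
$$

Since $K_k$ commutes with $\chi_k$, integration over $a$ gives

$$
\int\varphi F_k\,da=\frac{(2\pi)^2}{k}\operatorname{Tr}\big(K_k|\chi_k|^2A\big)+O(h^\infty).
$$

Here $A=\zeta\,q(-ih\nabla)\,\varphi\,\bar q(-ih\nabla)\,\zeta$, which equals $\operatorname{Op}(\varphi|q|^2)$ up to $O(h^{-1})$ in trace norm.

*Absorbing the absolute value.* Define

$$
T_k=\frac{2\pi}{k|\Omega|}\operatorname{Tr}\big(K_k|\chi_k|^21_\Omega\big),\qquad
\Delta_k=\int\varphi\,(F_k-T_k)\,da,
$$

$$
M_h=\int_\Lambda^{2\Lambda}\operatorname{sgn}(\Delta_k)\,\frac\Lambda k\,K_k|\chi_k|^2\,dk .
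$$

The operator $M_h$ commutes with $H$. Its norm is at most 1, because $\int|\chi|^2=1$. Moreover,

$$
\frac1\Lambda\int_\Lambda^{2\Lambda}|\Delta_k|\,dk
=(2\pi h)^2\operatorname{Tr}M_hA-\frac{2\pi h^2}{|\Omega|}\operatorname{Tr}(M_h1_\Omega)\int\varphi+o(1). \tag{8}
$$

By Lemma 2, the first term tends to $\bar m\int\varphi$, where $\bar m=\int m(p)\beta(p)^2p\,dp$.

*The second term.* The heat kernel of $H$ is bounded in modulus by the free heat kernel, with or without flux. Hence, for bounded $u\ge0$,

$$
\operatorname{Tr}\big((1+h^2H)^{-2}u\big)\le(4\pi h^2)^{-1}\int u .
$$

The function $\int_\Lambda^{2\Lambda}|\chi(p-k)|^2dk$ is at most $C(1+h^2p^2)^{-2}$. After multiplication by $1-\beta(hp)^2$, the constant becomes $O(h^\infty)$.

Take $u\in C_c^\infty(\Omega)$ with $0\le u\le1$. By these bounds, replacing $1_\Omega$ by $\beta(hP)^2u$ changes $h^2\operatorname{Tr}M_h1_\Omega$ by at most $C\int_\Omega(1-u)+o(1)$. By the interior functional calculus [9, Lemma 2.1], $\beta(hP)^2u=\operatorname{Op}(\beta^2u)+O(h^{-1})$ in trace norm. Apply Lemma 2 and let $u\uparrow1$. We obtain $2\pi h^2\operatorname{Tr}M_h1_\Omega\to\bar m|\Omega|$, so the right side of (8) tends to zero.

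*Normalization.* The same argument with $K_k=1$ shows that $2\pi Z_k/(k|\Omega|)\to1$ in mean over $k$. Since

$$
|T_k-\operatorname{Tr}\varrho_kK_k|\le\Big|\frac{2\pi Z_k}{k|\Omega|}-1\Big|,
$$

statement (7) follows. ∎

### Narrow slits

Suppose that the levels $k_n^2$ of the closed billiard are at most double. For a real orthonormal eigenbasis, put

$$
u_n(x)=\partial_y\psi_n(x,0),\qquad W_n=(u_n(x_1),u_n(x_2)),\qquad
v_n=\frac{2u_n(x_1)u_n(x_2)}{|W_n|^2}.
$$

Call the centres *admissible* if the basis can be chosen so that every $W_n$ is nonzero, and the two vectors of each doublet are orthogonal and of different lengths. The partners in a doublet then have opposite values of $v_n$.

Almost every pair is admissible. Indeed, the $u_n$ are analytic on the flat side, and by unique continuation they are linearly independent within each level. For a doublet $u,u'$, neither

$$
u(x_1)u'(x_2)-u'(x_1)u(x_2)\quad\text{nor}\quad u(x_1)u'(x_1)+u(x_2)u'(x_2)
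$$

vanishes identically. Off their zero sets, the Gram matrix of the two vectors is invertible and not scalar. A rotation of the basis diagonalizes it.

The next lemma is the familiar picture of isolated resonances. Compare [15] for level shifts caused by a small hole. We prove the form that we need.

**Lemma 3.** *For admissible centres and $\Psi=\sum c_n\psi_n$, as $d\to0$,*

$$
I_\Psi\to\sum_n|c_n|^2\,p^{\,k_ns}_{v_n}\quad\text{in }L^1 .
$$

*Proof.* Fix $n$ and let $E_0=k_n^2$. Let $l$ run over the basis of this level. For $z$ near $E_0$ with $\operatorname{Im}z\ge0$, let $w=(H-z)^{-1}\psi_n$, taking the outgoing limit for real $z$. Let $\tau$ be the trace of $w$ on the slits, and put $e_l=\langle\psi_l,w\rangle$. Green's formula gives

$$
(E_0-z)e_l-\int\tau u_l=\delta_{ln}.
$$

Below the wall, $\partial_yw=\sqrt{-\partial_x^2-z}\;\tau$. This multiplier differs from $|\partial_x|$ by a bounded one.

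Above the wall, write $w-\sum e_l\psi_l$ as a cut-off Poisson extension $e^{-y|\partial_x|}\tau$ plus a remainder with zero boundary values. The reduced resolvent at $E_0$ and elliptic regularity bound this remainder in $H^2$, near the slits, by $C\|\tau\|_2$. Continuity of $\partial_yw$ through the slits therefore reads

$$
(N+B)\tau=\sum_le_lu_l .
$$

Here $N$ is $2|\partial_x|$ restricted to each slit separately. The operator $B$, which includes the smooth interaction between the slits, is bounded on $L^2$ uniformly in $d$ and $z$.

By scaling, $\|N^{-1}\|=O(d)$. On $(-d/2,d/2)$ we have $N^{-1}1=\frac12\sqrt{d^2/4-x^2}$, whose integral is $\mu=\pi d^2/16$. Thus, for smooth $g$,

$$
\int g\tau=\mu\sum_{l,j}e_l\,g(x_j)u_l(x_j)+O(d^3|e|). \tag{9}
$$

Taking $g=u_l$ and using the orthogonality of the $W_l$ gives

$$
(E_0-z-\mu|W_l|^2)\,e_l=\delta_{ln}+O(d^3|e|).
$$

First take $z=E_0-\mu\omega$, with $\operatorname{Im}\omega<0$ fixed. Then $\mu e_n\to(\omega-|W_n|^2)^{-1}$. Since $e_n$ is the Stieltjes transform of the spectral measure of $\psi_n$, all but $o(1)$ of that measure lies within $o(\mu)$ of $E_0-\mu|W_n|^2$.

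At real energies $E$ in this range, the equation for the other member of a doublet gives $e_l=o(1)e_n$, because $|W_l|\ne|W_n|$. The far field of $w$ is proportional to $\cos\theta\int e^{-i\sqrt E\,x\sin\theta}\tau\,dx$. By (9), its normalized squared modulus tends to $p^{\,k_ns}_{v_n}$, uniformly on the range. In stationary scattering theory [11], $I_{\psi_n}$ is the average of these normalized distributions against the spectral measure. This proves the lemma for $\Psi=\psi_n$.

Different $\psi_n$ have asymptotically disjoint spectral supports. Since $K_f$ commutes with $H$, their cross terms in (1) vanish uniformly for $|f|\le1$. Approximating $\Psi$ by finite sums completes the proof. ∎

### Proof of Theorem 2

Fix admissible centres and apply Lemma 3 to $\Psi_{k,a}$. Dominated convergence allows the limit $d\to0$ to be taken under $\mathbb E$.

We have $\|(\Delta+k^2)\Psi_{k,a}\|\le Ck$, so $\sum|c_n|^2(k_n-k)^2\le C$. Since $s\le S_2/\Lambda$, we may replace $k_ns$ by $ks$, with an $L^1$ error that tends to zero as $\Lambda\to\infty$.

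Write $\rho=\rho(ks)$ and $Y(V)=V/(1+V\rho)$. The function $Y$ is increasing on $[-1,1]$, and it is bounded there in terms of $S_1$. From (4),

$$
p_V^{\,ks}=p_0^{\,ks}\,\big[1+Y(V)\big(\cos(ks\sin\theta)-\rho\big)\big].
$$

The limiting pattern is therefore determined by $\sum|c_n|^2Y(v_n)$. This is the expectation of $\sum Y(v_n)|\psi_n\rangle\langle\psi_n|$, a bounded conserved operator of the closed billiard. By Theorem 1 with the slits closed, it differs in mean by $o(1)$, uniformly in the centres, from

$$
Y(V_k):=\frac{\sum_n|\chi(k_n-k)|^2\,Y(v_n)}{\sum_n|\chi(k_n-k)|^2}. \tag{10}
$$

So far we have used only ergodicity and multiplicity at most two. Now suppose that every level is double. The partners have equal weights in (10), and

$$
\tfrac12\big[Y(v)+Y(-v)\big]=-\frac{v^2\rho}{1-v^2\rho^2}.
$$

This lies between $Y(0)=0$ and $Y(-\rho)=-\rho/(1-\rho^2)$. Hence $V_k$ lies between $0$ and $-\rho$. ∎

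### Proof of the Proposition

Ergodicity is Sinai's theorem [16], applied after unfolding the square to a torus.

With half a flux quantum, wave functions are odd functions on a double cover of $\Omega$. Rotation by $\pi$ lifts to a real unitary symmetry $J$ with $J^2=-1$. Complex conjugation exchanges the sectors $J=\pm i$, so every multiplicity is twice the multiplicity in the sector $J=i$. This doubling is known; see [17] for domains with the symmetries of a rectangle.

Simplicity within the sector follows by the usual genericity argument [18]. Let $f,g$ be orthonormal eigenfunctions of one level in that sector. The product $\partial_\nu\bar f\,\partial_\nu g$ on the obstacle is single valued and invariant under the rotation. By unique continuation, it is not identically zero. Some symmetric normal displacement $\eta$ of the obstacle therefore has

$$
\int\eta\,\partial_\nu\bar f\,\partial_\nu g\ne0 .
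$$

By Hadamard's formula this is, up to sign, an off-diagonal entry of the first-order perturbation matrix, so the level splits. Simplicity of any finite number of the lowest levels in the sector is thus an open and dense condition. Baire's theorem finishes the proof. ∎

### The rectangle

Take a rectangle with base $[0,\ell]$ whose squared side ratio is irrational, so that its levels are simple. Put the slits at $s$ and $2s$, with $s/\ell$ irrational and $\Lambda s=S>2\pi/3$. A mode with horizontal wave number $q$ has $u_n\propto\sin qx$, so

$$
v_n=\frac{4\cos qs}{1+4\cos^2qs}.
$$

Consider a narrow beam at angle $\theta_0$ to the normal. Since $-\partial_x^2$ is diagonal in the eigenbasis, (2) shows that the weights $|c_n|^2$ concentrate near $q=k|\sin\theta_0|$.

For $\theta_0=0$, Lemma 3 gives $V\approx4/5$. For $\sin\theta_0=2\pi/(3S)$, the value $ks\sin\theta_0$ lies in $[2\pi/3,4\pi/3]$, and Lemma 3 gives $V\lesssim-4/5$. The errors become arbitrarily small for a narrow enough beam, large $\Lambda$ and small $d$. Both beams have the same $\varrho_k$, so (3) fails for the rectangle.
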